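\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Jump diffusions without a uniform H\"ormander condition]{Smooth densities for jump diffusions without a uniform H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a jump diffusion $x_t$, with no restriction on the intensity of its small jumps, and write $w(z)$ for the weighted length of the brackets needed in H\"ormander's condition at $z$. For bounded jumps we show that $x_t$ has a density in $W^{s,1}$ whenever $s$ is smaller than the infimum of $\sum_n2/w(z_n)$ over chains of jumps $(z_n)$ from the starting point and their limits. A version for unbounded jumps contains the theorem of Cass. The exponent is optimal. As a consequence, a bound $w(z)\le j(|z|)$ with $j$ non-decreasing guarantees a $C^\infty$ density if and only if $\int^\infty dr/j(r)=\infty$. H\"ormander's condition at every point does not even guarantee a locally bounded density.
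\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the regularity of the law of the solution to
\begin{equation}\label{SDE}
x_t=x+\int_0^tZ(x_{s-})ds+\int_0^tV(x_{s-})dW_s+\int_0^t\!\int_EY(x_{s-},y)(\mu-\nu)(dy,ds).
\end{equation}
If there are no jumps, H\"ormander's bracket condition at the single point $x$ gives a smooth density \cite{Hor,Mal}. One point is enough because a diffusion is extremely unlikely to move far in a short time. A jump diffusion is only polynomially unlikely to do so, and we ask: \textit{where, and with brackets of what length, must H\"ormander's condition hold for (\ref{SDE}) to have a smooth density?}

The calculus for such equations was developed in \cite{BGJ} and \cite{Nor}, and the latter obtains existence of a density from a condition at the starting point. Forster, L\"utkebohmert and Teichmann \cite{FLT} proved smoothness for jumps of finite activity under a H\"ormander condition which is uniform over the whole space. Cass \cite{Cass}, whose theorem we set out to improve, kept this condition and admitted some jumps of infinite activity. He requires finite variation, power bounds on the jump measure, and an inequality which limits the activity in terms of the length of the brackets. For equations in which the jumps help to produce the smoothness we refer to \cite{Tak,Kun13,SZ,Zha}. The closest result known to us is due to Hao, Peng and Zhang \cite[Theorem 1.1]{HPZ}. For a truncated symmetric stable jump measure they need no uniform lower bound on the brackets, but they still need a single bound on their length, valid at every point. Picard and Savona, working with non-degenerate jump noise, found that the regularity of harmonic functions depends on the number of jumps needed to leave the domain \cite{PS00}, and that jumps from arbitrarily distant points can destroy the smoothness of the law \cite{PS13}.

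We show that the regularity is controlled by a series. Let $w(z)$ be the least length of brackets which span at $z$, the drift being counted twice. Near $z$ the noise needs a time of about $\lambda^{-2/w(z)}$ to remove oscillations of frequency $\lambda$. An oscillation survives only if the process jumps away sooner, and the probability of this is also about $\lambda^{-2/w(z)}$. The same then happens at the point of arrival. This suggests that $x_t$ has a density with any number of derivatives in $L^1$ below
\[
S(x)=\inf\sum_{n\ge0}\frac{2}{w(z_n)},\qquad z_0=x,\quad z_{n+1}=z_n+Y(z_n,y_n).
\]
Theorem \ref{main} proves this, with the precise definition of $S$ given in Section \ref{sec5}. It asks for H\"ormander's condition only along chains of jumps from $x$, allows the length of the brackets to be unbounded, and places no restriction on the activity of the jumps. Under the uniform condition it gives the theorem of \cite{Cass} without the power bounds and without the inequality. Theorem \ref{sharp} shows that the exponent is attained for every non-decreasing sequence of lengths, by an equation in the plane with jumps of size one. Together they give the integral test stated in the abstract.

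The proof does not use the Malliavin covariance matrix. As in \cite{FLT,Cass}, we stop the process at its first large jump. For the resulting semigroup we need the optimal subelliptic gain $1/w$, which for diffusions goes back to \cite{RS}. The exponents supplied by lemmas of Norris type decrease geometrically in $w$ and would not do. We follow H\"ormander's method of taking commutators of flows \cite[Section 4]{Hor}, but in place of the flow of the drift we use two well chosen samples of the stochastic flow. The passage from a subelliptic estimate to the decay of high frequencies is in the spirit of \cite{ABN}.

Section \ref{sec2} contains the standing assumptions and a criterion for regularity, and Section \ref{sec3} contains small time estimates. In Section \ref{sec4} we draw the consequences of H\"ormander's condition at one point. We prove the main theorem in Section \ref{sec5} and its optimality in Section \ref{sec6}.

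\section{Preliminaries}\label{sec2}

In (\ref{SDE}) the solution takes values in $\R^e$, $V=(V_1,\dots,V_d)$, and $W$ is a Brownian motion in $\R^d$. The Poisson random measure $\mu$ is independent of $W$ and has compensator $\nu=G(dy)dt$, where $G$ is a $\sigma$-finite measure on a non-empty standard Borel space $E$. The map $Y$ is measurable, and smooth in its first variable. We write
\[
\tilde\mu=\mu-\nu,\qquad Y_y=Y(\cdot,y),\qquad \varphi_y=\id+Y_y .
\]
The next three conditions are assumed throughout.

\begin{condition}\label{c1}
The fields $Z,V_1,\dots,V_d$ are smooth, with bounded derivatives of every order $k\ge1$.
\end{condition}

\begin{condition}\label{c2}
There is $\rho\in\bigcap_{2\le p<\infty}L^p(G)$ such that $|Y_y(0)|\le\rho(y)$ and $\sup_x|D^kY_y(x)|\le C_k\rho(y)$ for all $y\in E$ and $k\ge1$.
\end{condition}

\begin{condition}\label{c3}
$\sup_{x,y}|(I+DY_y(x))^{-1}|<\infty$.
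\end{condition}

Let $\Gamma_N$ be the closed ball of radius $N$ about the origin. If $Z$, $V$ and $Y/\rho$ are bounded we may instead take $\Gamma_N=\R^e$ for every $N$, and everything below holds with either choice. We write $\|\cdot\|_k$ for the $C^k$ norm on $\R^e$, $\|\cdot\|_{k,N}$ for the $C^k$ norm on the $1$-neighbourhood of $\Gamma_N$, and $\|\cdot\|$ for the $L^2$ norm on $\R^e$ or $\R\times\R^e$.

The following facts are standard (see \cite{FK}, \cite{Kun04} and \cite[Theorem 1]{Cass}).

\begin{theorem}\label{flow}
The solution of (\ref{SDE}) has moments of all orders. It has a version $x_t=\Phi_t(x)$ which is smooth in $x$, with invertible Jacobian, and for $T,p<\infty$ and $k\ge1$
\[
\sup_{t\le T}\sup_x\EE\big[|D^k\Phi_t(x)|^p+|(D\Phi_t(x))^{-1}|^p\big]<\infty,\qquad \sup_x\EE|D\Phi_t(x)|\le C\exp(Ct).
\]
These bounds depend on the coefficients only through the bounds in Conditions \ref{c1}--\ref{c3}.
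\end{theorem}

We also use Kunita's inequality \cite{Kun04}: for previsible $F$ and $p\ge2$,
\begin{equation}\label{kunita}
\EE\sup_{s\le t}\Big|\int_0^s\!\int_EFd\tilde\mu\Big|^p\le C_p\,\EE\Big[\Big(\int_0^t\!\int_E|F|^2d\nu\Big)^{p/2}+\int_0^t\!\int_E|F|^pd\nu\Big].
\end{equation}

Let $P_tf(x)=\EE f(\Phi_t(x))$. We call a family $(f_\lambda)_{\lambda\ge1}$ in $C_b^\infty(\R^e)$ \textit{oscillating} if $\|f_\lambda\|_0\le C$, $\|f_\lambda\|_1\le C\lambda$, and for every $m$ we can write
\[
f_\lambda=\sum_{|\beta|\le m}\partial^\beta g_{\lambda,\beta},\qquad g_{\lambda,\beta}\in C_b^\infty,\quad\|g_{\lambda,\beta}\|_0\le C_m\lambda^{-m}.
\]
A quantity is \textit{negligible}, written $O(\lambda^{-\infty})$, if it is $O(\lambda^{-p})$ for every $p$.

\begin{lemma}\label{osc}
If $f_\lambda$ is oscillating then so is $\chi f_\lambda$ for $\chi\in C_b^\infty$. So too is $\EE[1_Hf_\lambda\circ\Phi_t]$, with constants which are uniform over $t\le T$ and over all events $H$.
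\end{lemma}

\begin{proof}
The first claim follows from Leibniz's rule. In the second, the $C^0$ and $C^1$ bounds follow from Theorem \ref{flow}. Let $a$ be a polynomial in the entries of $(D\Phi_t)^{-1}$ and of the $D^k\Phi_t$, $k\ge1$, and put $a_i=a\,((D\Phi_t)^{-1})_{ij}$. Then
\[
a\,(\partial_jg)\circ\Phi_t=\sum_i\big(\partial_i(a_i\,g\circ\Phi_t)-(\partial_ia_i)\,g\circ\Phi_t\big),
\]
and $a_i$, $\partial_ia_i$ are polynomials of the same kind. By induction, $(\partial^\beta g)\circ\Phi_t$ is a sum of terms $\partial^\alpha(a_\alpha\,g\circ\Phi_t)$ with $|\alpha|\le|\beta|$. We multiply by $1_H$, take expectations, and bound $\EE|a_\alpha|$ by Theorem \ref{flow}.
\end{proof}

\begin{theorem}\label{criterion}
Fix $t_0,s>0$ and $x$. If $P_{t_0}f_\lambda(x)=O(\lambda^{-s})$ for every oscillating family, then $x_{t_0}$ has a density in the Sobolev space $W^{s',1}(\R^e)$ for all $0\le s'<s$. If this holds for every $s$, the density is a Schwartz function.
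\end{theorem}

\begin{proof}
Let $\pi$ be the law of $x_{t_0}$ and let $\psi_\lambda=\lambda^e\psi(\lambda\,\cdot)$, where $\psi$ is a real, even Littlewood--Paley function. Since $\hat\psi$ vanishes near $0$, $\psi$ is for each $m$ a sum of $m$th derivatives of Schwartz functions. Hence $f_\lambda=\psi_\lambda*\operatorname{sgn}(\psi_\lambda*\pi)$ is oscillating, and $\|\psi_\lambda*\pi\|_{L^1}=P_{t_0}f_\lambda(x)=O(\lambda^{-s})$. Thus $\pi$ lies in the Besov space $B^s_{1,\infty}$, which is contained in $W^{s',1}$ \cite{Tri}. If $s$ is arbitrary then $\hat\pi$ decreases rapidly. Its derivatives are bounded because $\pi$ has all moments, so by interpolation they also decrease rapidly.
\end{proof}

\section{Small time estimates}\label{sec3}

In this section and the next we fix $N$ and a point $z\in\Gamma_N$. \textit{All estimates are uniform in $z\in\Gamma_N$ and in the truncation levels $\theta$ and $\eta$ below.}

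Choose a smooth $\chi:\R^e\to[0,1]$, supported in the ball $B(0,1)$ and equal to $1$ on $B(0,1/2)$, and set $\chi_r=\chi((\cdot-z)/r)$. Choose $\eta_0\in(0,1)$ so that $|D(\chi_1Y_y)|\le1/2$ when $\rho(y)\le\eta_0$. For $0<\theta\le\eta_0$ let $\Phi^\theta$ be the flow of (\ref{SDE}) with the coefficients
\[
Z^\theta=\chi_1\Big(Z-\int_{\rho>\theta}Y_yG(dy)\Big),\qquad V^\circ=\chi_1V,\qquad Y_y^\theta=\chi_1Y_y1_{\{\rho(y)\le\theta\}}.
\]
We have $\|Z^\theta\|_k\le C_k/\theta$, and $\Phi^\theta$ fixes every point outside $B(z,1)$. For $\theta=\eta_0$ we write $Z^\circ,Y^\circ,\Phi^\circ$, and we put $\varphi_y^\circ=\id+Y_y^\circ$.

Given $0<\eta\le\eta_0$, let $\tau$ be the first time at which $\mu$ has an atom with $\rho(y)>\eta$. Then
\begin{equation}\label{tau}
\PP(\tau\le t)\le tG(\rho>\eta)\le Ct\eta^{-2}.
\end{equation}
On $[0,\tau)$ we have $\Phi^\circ=\Phi^\eta$, and there $\Phi^\circ(x)=\Phi(x)$ until the exit from $B(z,1/2)$. Define the killed semigroups
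\[
Q_tf=\EE[f\circ\Phi_t;\tau>t],\qquad Q_t^\circ f=\EE[f\circ\Phi^\circ_t;\tau>t].
\]

\begin{lemma}\label{move}
For $t\le\eta^2$, $b>0$, $p\ge2$ and all $x$,
\[
\PP\Big(\sup_{s\le t,\ s<\tau}|\Phi^\circ_s(x)-x|>b\Big)\le C_p(\eta/b)^p.
\]
The same holds for $\Phi$ if $|x-z|<1/4$ and $b<1/4$.
\end{lemma}

\begin{proof}
Burkholder's inequality and (\ref{kunita}) give
\[
\EE\sup_{s\le t}|\Phi_s^\eta(x)-x|^p\le C_p\big((t/\eta)^p+t^{p/2}+t\eta^{p-2}\big)\le C_p\eta^p.
\]
Now apply Chebyshev's inequality.
\end{proof}

For random functions $R_h$ we write $R_h=o(h^a)$ if, for every $k$, the norm of $h^{-a}R_h$ in $C^k(B(z,1))$ tends to $0$ in probability as $h\downarrow0$, uniformly in $z$.

\begin{lemma}\label{expand}
(a) Let $F_y$ be smooth functions depending measurably on $y$. If $\|F_y\|_{k,N}$ is in $L^2(G)$ for all $k$, then $\int_0^h\int_EF_yd\tilde\mu=o(h^{1/2})$. If it is in $L^1(G)$ for all $k$, then $\int_0^h\int_EF_yd\mu=o(h)$.

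(b) With $M_h=\int_0^h\int_EY_yd\tilde\mu$,
\[
\Phi_h^\circ=\id+V^\circ W_h+\chi_1(hZ+M_h)+\sum_{i,j}DV_j^\circ\,V_i^\circ\int_0^hW^idW^j+o(h).
\]
\end{lemma}

\begin{proof}
By Sobolev's inequality on $B(z,1)$, the second moment of a $C^k$ norm is controlled by the pointwise second moments of the derivatives up to order $k+e$.

(a) Put $\rho_F(y)=\|F_y\|_{k+e,N}$. In the first case, the probability of an atom with $\rho_F>h^{1/4}$ before time $h$ is $O(h^{1/2})$, and the compensator of such atoms is $O(h^{3/4})$. The $C^k$ norm of the remaining integral has second moment at most $Ch\int_{\rho_F\le h^{1/4}}\rho_F^2dG$, and this integral tends to $0$. In the second case we discard the atoms with $\rho_F>h^{1/2}$ in the same way, and the norm of the rest has mean at most $h\int_{\rho_F\le h^{1/2}}\rho_FdG$.

(b) Take $\theta=h^{1/4}$ and $q=\int_{\rho\le\theta}\rho^2dG$, so that $q\to0$. Outside an event of probability $O(h^{1/2})$ there is no atom with $\rho>\theta$ up to time $h$. In that case $\Phi_h^\circ=\Phi_h^\theta$, and the remainder equals
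\begin{align*}
R_h={}&\int_0^h(Z^\theta\circ\Phi_s^\theta-Z^\theta)ds+\int_0^h\!\int_E(Y_y^\theta\circ\Phi_{s-}^\theta-Y_y^\theta)d\tilde\mu\\
&+\sum_j\int_0^h\big(V_j^\circ\circ\Phi_s^\theta-V_j^\circ-DV_j^\circ\,V^\circ W_s\big)dW_s^j .
\end{align*}
Let $\Delta_s=\Phi_s^\theta-\id$, and write $|F|_k=\sum_{|\alpha|\le k}|\partial^\alpha F(x)|$ at a fixed point $x$. We differentiate the equation for $\Phi^\theta$ and use (\ref{kunita}) with the inequalities of Burkholder and Gronwall. Since $h\le\theta^2$, we get
\[
\EE|\Delta_s|_k^p\le C(s^{p/2}+sq)\qquad(s\le h,\ p\ge2).
\]
For smooth $F$, Taylor's formula then gives
\begin{gather*}
\EE|F\circ\Phi_s^\theta-F|_k^2\le C\|F\|_{k+1}^2\,s,\\
\EE|F\circ\Phi_s^\theta-F-DF\,\Delta_s|_k^2\le C\|F\|_{k+2}^2(s^2+sq).
\end{gather*}
The first of these bounds and the equation yield $\EE|\Delta_s-V^\circ W_s|_k^2\le C(s^2\theta^{-2}+sq)$. By the It\^o isometry, $\EE|R_h|_k^2\le C(h^3\theta^{-2}+h^2q)=Ch^2(h^{1/2}+q)$.
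\end{proof}

Let $f$ be smooth and vanish outside $B(z,1)$. For a constant $\gamma$ put
\[
u(t,x)=u_t(x)=\exp(-\gamma t)Q_t^\circ f(x)\quad(t\ge0),\qquad u_t=0\quad(t<0).
\]
For $b\in\R$ and a map $g:\R^e\to\R^e$ define $\cE(b,g)\ge0$ by
\[
\cE(b,g)^2=\int_\R\int_{\R^e}|u(t-b,g(x))-u(t,x)|^2dx\,dt .
\]
We let vector fields act on $u$ as derivations in $x$.

\begin{lemma}\label{energy}
There is a choice of $\gamma$, independent of $f$, for which $D_xu\in L^2$, $\|u_t\|$ is non-increasing on $[0,\infty)$, and
\begin{gather}
\|u\|^2+\sum_{i=1}^d\|V_i^\circ u\|^2+\int_{\rho\le\eta}\cE(0,\varphi_y^\circ)^2G(dy)\le\|f\|^2,\label{en1}\\
\EE\big[\cE(h,\Phi_h^\circ)^2;\tau>h\big]\le Ch\|f\|^2\qquad(0<h\le1).\label{en2}
\end{gather}
\end{lemma}

\begin{proof}
Each $u_t$ is smooth and vanishes outside $B(z,1)$, so Theorem \ref{flow} gives $D_xu\in L^2$ for large $\gamma$. Let $L$ be the generator of $\Phi^\circ$. For $F\in C_c^\infty$ we have $\int LF\,dx=\int cF\,dx$, where
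\[
c=-\operatorname{div}Z^\circ+\frac12\sum_{i,k,l}\partial_k\partial_l(V_i^{\circ k}V_i^{\circ l})+\int_E\big(\det D[(\varphi_y^\circ)^{-1}]-1+\operatorname{div}Y_y^\circ\big)G(dy).
\]
The last integrand is $O(\rho(y)^2)$, so $|c|\le C_0$. We require also that $2\gamma\ge C_0+1$.

The generator of $Q^\circ$ is given by $L_\eta F=LF-\int_{\rho>\eta}F\circ\varphi_y^\circ\,G(dy)$, and direct computation shows that
\begin{align*}
2FL_\eta F={}&L(F^2)-\sum_{i=1}^d(V_i^\circ F)^2-\int_{\rho\le\eta}(F\circ\varphi_y^\circ-F)^2dG\\
&-\int_{\rho>\eta}\big((F\circ\varphi_y^\circ)^2+F^2\big)dG .
\end{align*}
Since $\partial_tu_t=(L_\eta-\gamma)u_t$ for $t>0$, it follows that
\[
\frac d{dt}\|u_t\|^2\le-\|u_t\|^2-\sum_{i=1}^d\|V_i^\circ u_t\|^2-\int_{\rho\le\eta}\|u_t\circ\varphi_y^\circ-u_t\|^2dG .
\]
This proves the monotonicity and (\ref{en1}).

The backward equation for $\Phi^\circ$ and the bound on $c$ give $\EE\|F\circ\Phi_h^\circ\|^2\le\exp(C_0h)\|F\|^2$. For $t\ge0$ the random function $\xi_t=1_{\{\tau>h\}}\exp(-\gamma h)\,u_t\circ\Phi_h^\circ$ has mean $u_{t+h}$. Hence
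\[
\EE\|\xi_t-u_{t+h}\|^2=\EE\|\xi_t\|^2-\|u_{t+h}\|^2\le\|u_t\|^2-\|u_{t+h}\|^2 .
\]
The integral of the right side over $t\ge0$ is at most $h\|f\|^2$. For $t<0$ we have $\xi_t=0$, and $\int_{-\infty}^0\|u_{t+h}\|^2dt\le h\|f\|^2$. Finally, on $\{\tau>h\}$,
\[
u_t\circ\Phi_h^\circ-u_{t+h}=\exp(\gamma h)(\xi_t-u_{t+h})+(\exp(\gamma h)-1)u_{t+h},
\]
and (\ref{en2}) follows.
\end{proof}

\section{H\"ormander's condition at a point}\label{sec4}

Brackets of $V_1,\dots,V_d$ may be used for every $G$. To use the drift as well, we have to decide how much of the compensator belongs to it. The next condition serves only this purpose and is otherwise not assumed.

\begin{condition}\label{c4}
There are a $G$-preserving measurable involution $y\mapsto\bar y$ of $E$, smooth vector fields $\hat Y_y$ and smooth functions $c_{i,y}$, measurable in $y$, such that for all $k$ and $N$
\[
Y_y+Y_{\bar y}=\hat Y_y+\sum_{i=1}^dc_{i,y}V_i,\qquad\int_E\Big(\|\hat Y_y\|_{k,N}+\sum_{i=1}^d\|c_{i,y}\|_{k,N}^2\Big)G(dy)<\infty .
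\]
In this case we put $V_0=Z-\frac12\sum_{i=1}^dDV_i\,V_i-\frac12\int_E\hat Y_yG(dy)$.
\end{condition}

For jumps of finite variation, meaning that $\int\|Y_y\|_{k,N}dG<\infty$ for all $k$ and $N$, we may take $\bar y=y$ and $\hat Y=2Y$. For a symmetric L\'evy measure and $Y_y=\tilde Yy+O(|y|^2)$ in these norms, we may take $\bar y=-y$. Jumps of the form $Y_y=\sum_ic_i(y)V_i$ with $c_i\in L^2(G)$ are covered with no symmetry.

We can also, if we wish, let the jumps supply vector fields. Call a smooth field $K$, with all the norms $\|K\|_{k,N}$ finite, a \textit{jump field of weight} $m\ge1$ if for all $k$, $N$ and $\kappa>0$
\begin{equation}\label{jumpfield}
\liminf_{r\downarrow0}\ r^2\,G\{y:\|Y_y-r^mK\|_{k,N}\le\kappa r^m\}>0 .
\end{equation}
The \textit{noise fields} are $V_1,\dots,V_d$, each of weight $1$, together with a fixed finite list of jump fields, which may be empty. The field $V_0$ has weight $2$. Let $\cL_w$ be the finite family of brackets
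\[
[U_1,[U_2,\dots,[U_{j-1},U_j]\dots]],\qquad j\ge1,
\]
of total weight at most $w$, in which $U_j$ is a noise field and each of the other entries is a noise field or, under Condition \ref{c4}, $V_0$. With $\min\emptyset=\infty$, define
\begin{align*}
w(z)&=\min\{w:\ \cL_w\text{ spans }\R^e\text{ at }z\},\\
w_N(z)&=\min\Big\{w\le N:\ \sum_{K\in\cL_w}(\xi\cdot K(z))^2\ge\frac{|\xi|^2}N\text{ for all }\xi\Big\}\qquad(z\in\Gamma_N),
\end{align*}
and put $w_N=\infty$ outside $\Gamma_N$. For each $z$ we have $w_N(z)=w(z)$ when $N$ is large.

For a noise field let $K^\circ=\chi_1K$, and let
\[
V_0^\circ=\chi_1\Big(Z-\frac12\int_E\hat Y_ydG\Big)-\frac12\sum_{i=1}^dDV_i^\circ\,V_i^\circ .
\]
For a bracket $K$ let $K^\circ$ be the same bracket of these fields, so that $K^\circ=K$ near $z$. The next lemma says that $u$ changes little under a small displacement along any bracket.

\begin{lemma}\label{brackets}
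Let $K$ be $V_0$ or one of the above brackets, and let $m$ be its weight. For $k\ge1$ and $\kappa\in(0,1)$ there are $r_0,C>0$, independent of $f$, with the following property. For $0<r\le r_0\eta$ there exist $b\in\R$ and a diffeomorphism $g$ such that
\[
\|g-\id-r^mK^\circ\|_k\le\kappa r^m,\qquad\cE(b,g)\le Cr\|f\| .
\]
For the brackets we can take $b=0$.
\end{lemma}

\begin{proof}
The constants implied by $O(\cdot)$ in this proof do not depend on $\kappa$, so it is enough to obtain an error $O(\kappa r^m)$. If $r_0$ is small, all the maps below are within $1/2$ of the identity in $C^1$ and are therefore diffeomorphisms. For such maps a change of variables gives
\begin{equation}\label{group}
\cE(b+b',g\circ g')\le C\big(\cE(b,g)+\cE(b',g')\big),\qquad\cE(-b,g^{-1})\le C\cE(b,g).
\end{equation}
Let $\exp U$ denote the time one flow of a field $U$ with $\|U\|_1\le1$. Differentiating along the flow gives
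\begin{equation}\label{along}
\cE(0,\exp U)\le C\|Uu\| .
\end{equation}

\textit{Noise fields.} For $V_i$ we take $g=\exp(rV_i^\circ)$ and use (\ref{en1}) and (\ref{along}). For a jump field, the set in (\ref{jumpfield}) has measure at least $cr^{-2}$, while $G(\rho>\eta)\le Cr_0^2r^{-2}$. If $r_0$ is small, its intersection with $\{\rho\le\eta\}$ has measure at least $cr^{-2}/2$. By (\ref{en1}) this intersection contains a point $y$ with $\cE(0,\varphi_y^\circ)\le Cr\|f\|$, and we take $g=\varphi_y^\circ$.

\textit{The drift.} Let $h=r^2/2$ and let $\bar\mu$ be the image of $\mu$ under the involution. Then $(-W,\bar\mu)$ has the same law as $(W,\mu)$. Write $\bar\Phi^\circ,\bar M,\bar\tau$ for the objects built from it. By Condition \ref{c4} and Lemma \ref{expand}(a),
\[
\chi_1(M_h+\bar M_h)=U-h\chi_1\int_E\hat Y_ydG+o(h),
\]
where $U=\sum_ia_iV_i^\circ$ and $a_i=\int_0^h\int_Ec_{i,y}d\tilde\mu$. Moreover $a_i$, $M_h$ and $\bar M_h$ are all $o(h^{1/2})$. We add the expansions of $\Phi_h^\circ$ and $\bar\Phi_h^\circ$ given by Lemma \ref{expand}(b). The terms $\pm V^\circ W_h$ cancel, and in terms of Stratonovich integrals we obtain
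\begin{equation}\label{sum}
(\Phi_h^\circ-\id)+(\bar\Phi_h^\circ-\id)-U=2hV_0^\circ+2\sum_{i,j}DV_j^\circ\,V_i^\circ\int_0^hW^i\circ dW^j+o(h).
\end{equation}
Consider the following four events:
\begin{enumerate}
\item $|W_h|\le\kappa h^{1/2}$, and $|\int_0^hW^i\circ dW^j|\le\kappa h$ for all $i,j$;
\item the terms $o(h^{1/2})$ and $o(h)$ above, including those in the two expansions, are at most $\kappa h^{1/2}$ and $\kappa h$ respectively in $C^{k+2}(B(z,1))$;
\item $\tau>h$ and $\bar\tau>h$;
\item $1_{\{\tau>h\}}\cE(h,\Phi_h^\circ)+1_{\{\bar\tau>h\}}\cE(h,\bar\Phi_h^\circ)\le Cr\|f\|$.
\end{enumerate}
By scaling and the support theorem, the first has a probability $c(\kappa)>0$ which does not depend on $h$. The second and, by (\ref{tau}), the third each fail with probability less than $c(\kappa)/4$ if $r_0$ is small. By (\ref{en2}) so does the fourth if $C$ is large. We may therefore fix a sample point at which all four occur, and put
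\[
g=\exp(-U)\circ\Phi_h^\circ\circ\bar\Phi_h^\circ .
\]
Each factor differs from the identity by $O(\kappa h^{1/2})$ in $C^{k+1}$. Hence $g-\id$ differs from the left side of (\ref{sum}) by $O(\kappa^2h)$ in $C^k$, and $g=\id+r^2V_0^\circ+O(\kappa r^2)$. Also $\|Uu\|\le Cr\|f\|$ by (\ref{en1}), so (\ref{group}) and (\ref{along}) give $\cE(2h,g)\le Cr\|f\|$.

\textit{Brackets.} We argue by induction. Suppose the assertion holds for $K$ and $K'$, of weights $m$ and $m'$. Applying it with $k+2$ in place of $k$ gives maps $g=\id+r^mA$ and $g'=\id+r^{m'}A'$, where $A=K^\circ+O(\kappa)$ and $A'=K'^\circ+O(\kappa)$ in $C^{k+2}$. Then, in $C^k$,
\begin{align*}
g'\circ g-g\circ g'&=r^{m'}(A'\circ g-A')-r^m(A\circ g'-A)\\
&=r^{m+m'}\big([K^\circ,K'^\circ]+O(\kappa+r)\big).
\end{align*}
Composing on the right with $(g\circ g')^{-1}=\id+O(r)$, we see that $g''=g'\circ g\circ g'^{-1}\circ g^{-1}$ satisfies
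\[
g''=\id+r^{m+m'}\big([K^\circ,K'^\circ]+O(\kappa+r)\big).
\]
The four time shifts add up to zero, so (\ref{group}) gives $\cE(0,g'')\le Cr\|f\|$.
\end{proof}

\begin{lemma}\label{subell}
There are $\delta\in(0,1/64)$ and $r_1,C>0$, independent of $f$, such that if $w=w_N(z)<\infty$ and $v=\chi_{16\delta}u$, then
\[
\omega(\ell):=\sup_{|\zeta|\le\ell}\|v(\cdot,\cdot+\zeta)-v\|\le C\ell^{1/w}\|f\|\qquad\text{whenever }\ell^{1/w}\le r_1\eta .
\]
\end{lemma}

\begin{proof}
We begin with an averaging inequality which comes from \cite[Section 4]{Hor}. If $g_1,g_2$ are diffeomorphisms with Jacobian determinants at least $2^{-e}$, and $|g_1-g_2|\le a$ on a set $H$, then
\begin{equation}\label{average}
\|v\circ g_1-v\circ g_2\|_{L^2(\R\times H)}\le C_e\,\omega(a),
\end{equation}
where the composition is in the space variable. To see this, insert $v(t,x')$ between $v(t,g_1(x))$ and $v(t,g_2(x))$ and average over $x'\in B(g_1(x),a)\subset B(g_2(x),2a)$. After integrating and changing variables, the two resulting terms are bounded by multiples of $\omega(a)$ and of $\omega(2a)\le2\omega(a)$.

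Write $\kappa=16\delta$, and let $A$ denote constants which do not depend on $\kappa$. We allow $r_1$ to be small in terms of $\kappa$. Let $K\in\cL_w$ have weight $m$. Lemma \ref{brackets} with $r=\ell^{1/m}\le\ell^{1/w}$ gives a map $g$ with $\|g-\id-\ell K^\circ\|_1\le\kappa\ell$ and
\[
\|v\circ g-v\|\le\cE(0,g)+C_\kappa\ell\|u\|\le C_\kappa\ell^{1/w}\|f\| .
\]
Both $v\circ g$ and $v(\cdot,\cdot+\ell K(z))$ vanish for $x\notin B(z,2\kappa)$, and on this ball $|g(x)-x-\ell K(z)|\le A\kappa\ell$. By (\ref{average}) and the subadditivity of $\omega$,
\[
\|v(\cdot,\cdot\pm\ell K(z))-v\|\le C_\kappa\ell^{1/w}\|f\|+A\,\omega(\kappa\ell).
\]
By the definition of $w_N$, each $\zeta\in\R^e$ can be written as $\sum_{K\in\cL_w}\ell_KK(z)$ with $|\ell_K|\le N^{1/2}|\zeta|$. After reducing $r_1$ we conclude that
\[
\omega(\ell)\le C_\kappa\ell^{1/w}\|f\|+A\,\omega(\kappa\ell)\qquad(\ell^{1/w}\le r_1\eta).
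\]
Now fix $\kappa<1/4$ with $A\kappa^{1/N}\le1/2$. The supremum $\Omega$ of $\ell^{-1/w}\omega(\ell)$ over this range is finite, because $D_xv\in L^2$ and $w\ge1$. It satisfies $\Omega\le C_\kappa\|f\|+\Omega/2$, which proves the lemma.
\end{proof}

We can now estimate the time needed to remove an oscillation near $z$ when no large jump intervenes.

\begin{theorem}\label{decay}
Let $w=w_N(z)<\infty$ and $0<\epsilon\le1/(2N)$, and take
\[
\eta=\lambda^{-\epsilon},\qquad\sigma=\lambda^{-2/w+\epsilon}.
\]
If $f_\lambda$ is oscillating then $\sup_{|x-z|\le\delta}|Q_\sigma f_\lambda(x)|$ is negligible as $\lambda\to\infty$. This holds uniformly in $z$ and over oscillating families with the same constants.
\end{theorem}

\begin{proof}
Note that $\sigma\le\eta^3$. For $t\le\sigma$ put $F_t=Q_t^\circ(\chi_{4\delta}f_\lambda)$. These functions vanish outside $B(z,1)$, and by Lemma \ref{osc} they are oscillating, uniformly in $t$. By Lemma \ref{move}, $Q_\sigma f_\lambda-F_\sigma$ is negligible for $|x-z|\le\delta$, and $F_t$ is negligible for $|x-z|\ge8\delta$. In particular $\|F_t-\chi_{16\delta}F_t\|$ is negligible.

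Let $\ell=\lambda^{-1+\epsilon/4}$, and let $k_\ell=\ell^{-e}k(\cdot/\ell)$ for a smooth probability density $k$ supported in $B(0,1)$. Since $\chi_{16\delta}F_t$ is oscillating, its convolution with $k_\ell$ is $O((\ell\lambda)^{-m})$ for every $m$. This convolution is supported in $B(z,2)$, so it is negligible in $L^2$. Therefore
\[
\|F_t\|^2\le2\int\|(\chi_{16\delta}F_t)(\cdot-\zeta)-\chi_{16\delta}F_t\|^2k_\ell(\zeta)d\zeta+O(\lambda^{-\infty}).
\]
We have $\ell^{2/w}\le\sigma\lambda^{-\epsilon/2}$, so $\ell^{1/w}\le r_1\eta$ for large $\lambda$. Fix an integer $n\ge1$ and let $0\le s\le\sigma-\sigma/n$. Lemma \ref{subell} with $f=F_s$ gives
\[
\int_0^{\sigma/n}\|F_{s+t}\|^2dt\le C\sigma\lambda^{-\epsilon/2}\|F_s\|^2+O(\lambda^{-\infty}).
\]
By the monotonicity in Lemma \ref{energy}, $\|F_{s+\sigma/n}\|\le C\|F_{s+t}\|$ for $t\le\sigma/n$. Thus
\[
\|F_{s+\sigma/n}\|^2\le Cn\lambda^{-\epsilon/2}\|F_s\|^2+O(\lambda^{-\infty}).
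\]
After $n$ steps we have $\|F_\sigma\|^2\le C_n\lambda^{-n\epsilon/2}$. Since $n$ is arbitrary, $\|F_\sigma\|$ is negligible. Finally $F_\sigma$ has Lipschitz constant at most $C\lambda$, so that $\|F_\sigma\|_0^{e+2}\le C\lambda^e\|F_\sigma\|^2$, and $\|F_\sigma\|_0$ is negligible too.
\end{proof}

\section{$C^\infty$ density under H\"ormander's condition along chains of jumps}\label{sec5}

A \textit{chain} from $x$ is a sequence with $z_0=x$ and $z_{n+1}=\varphi_{y_n}(z_n)$ for some $y_n\in E$. A \textit{limit chain} from $x$ is a termwise limit of chains from $x$. A prime on a sum will mean that the sum stops at the first index, if there is one, at which the weight is infinite. Define
\begin{equation}\label{S}
S(x)=\sup_N\ \inf_{\text{chains from }x}\ \sideset{}{'}\sum_{0\le n<N}\frac2{w_N(z_n)}\ \in[0,\infty].
\end{equation}
The parameter $N$ matters only for unbounded jumps, as the following lemma shows.

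\begin{lemma}\label{formula}
If $\sup_y|Y_y|$ is locally bounded, then
\[
S(x)=\min_{\textup{limit chains from }x}\ \sideset{}{'}\sum_{n\ge0}\frac2{w(z_n)} .
\]
\end{lemma}

\begin{proof}
For each $N$ the sum in (\ref{S}) takes finitely many values, so it is minimised by some chain $(z_n^N)_n$. For fixed $n$ the points $z_n^N$ are bounded, so along a subsequence these chains converge to a limit chain $(z_n)$. If $w(z_n)<\infty$ then, by continuity of the brackets, $w_N(z_n^N)\le w(z_n)$ for large $N$ in the subsequence. Hence every partial sum of $\sum'2/w(z_n)$ is at most $S(x)$.

Conversely, fix $N$ and a limit chain $(z_n)$. The sets $\{w_N\le w'\}$ are closed and contained in $\{w\le w'\}$. So a chain $(z_n')$ close enough to $(z_n)$ has $w_N(z_n')\ge w(z_n)$ for $n<N$. This gives $S(x)\le\sum'2/w(z_n)$.
\end{proof}

Here is the main result.

\begin{theorem}\label{main}
Let $x_t$ solve (\ref{SDE}) under Conditions \ref{c1}--\ref{c3}, and let $t_0>0$. Then for every $s$ with $0\le s<S(x)$ the law of $x_{t_0}$ has a density in $W^{s,1}(\R^e)$. If $S(x)=\infty$, the density is $C^\infty$ and belongs to the Schwartz space.
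\end{theorem}

\begin{remark}
In \cite[Theorem 4]{Cass} the coefficients are bounded and $\int\|Y_y\|_kdG<\infty$ for all $k$. We may take $\Gamma_N=\R^e$, $\bar y=y$ and $\hat Y=2Y$, and our brackets are then those of \cite{Cass}. The uniform condition with index $j_0$ gives $w_N\le2j_0+1$ everywhere for large $N$, and hence $S\equiv\infty$. So Condition 5 of that paper, the power bound in its Condition 6 and its inequality (5.1) can all be dropped.
\end{remark}

\begin{remark}
In \cite[Theorem 1.1]{HPZ}, $G$ is a truncated isotropic $\alpha$-stable measure and $Y$ is odd in $y$, so Condition \ref{c4} holds. The hypotheses there give $Y_y=\tilde Yy+o(|y|)$ locally in $C^0$ and so, by interpolation, locally in every $C^k$. The columns of $\tilde Y$ are then jump fields of weight $2/\alpha$, and $w$ is bounded. By Lemma \ref{formula} we recover the smoothness in the forward variable proved there.
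\end{remark}

\begin{remark}
We always have $S(x)\ge2/w(x)$, so H\"ormander's condition at $x$ alone gives a density with some fractional regularity. If $Y=0$ the only chain is constant, and we recover the classical theorem for diffusions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$, $0<\epsilon\le1/(2N)$ and an oscillating family $f=f_\lambda$. Define $S_0=0$ and
\[
S_{n+1}(z)=\begin{cases}2/w_N(z)+\inf_yS_n(\varphi_y(z))&\text{if }w_N(z)<\infty,\\0&\text{otherwise}.\end{cases}
\]
Then $S_n\le2n$, and $S_N(x)$ is the infimum in (\ref{S}). Put
\[
\eta=\lambda^{-\epsilon},\qquad R=\eta^{-1/(N+2)},\qquad\delta_n=R^{-n-1},
\]
so that $\eta/\delta_n\le1/R$ for $n\le N$. We claim that for $0\le n\le N$ and large $\lambda$,
\begin{equation}\label{claim}
|P_tf(x')|\le C\lambda^{-S_n(z)+3n\epsilon}\quad\text{if }z\in\R^e,\ |x'-z|\le\delta_n,\ \frac{nt_0}N\le t\le t_0,
\end{equation}
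with $C$ independent of $z$, $x'$ and $t$.

For $n=0$ this holds because $f$ is bounded. Assume it for some $n<N$, and let $|x'-z|\le\delta_{n+1}$ and $(n+1)t_0/N\le t\le t_0$. If $w_N(z)=\infty$ there is nothing to prove. Otherwise let $w=w_N(z)$ and $\sigma=\lambda^{-2/w+\epsilon}$. For large $\lambda$ we have $\sigma\le\eta^3\le t_0/N$ and $\delta_{n+1}\le\delta$. The strong Markov property at $\min(\tau,\sigma)$ gives
\begin{equation}\label{split}
P_tf(x')=Q_\sigma(P_{t-\sigma}f)(x')+\EE\big[P_{t-\tau}f(\Phi_\tau(x'));\tau\le\sigma\big].
\end{equation}
The first term is negligible by Lemma \ref{osc} and Theorem \ref{decay}.

For the second term let $y$ be the mark of the atom at time $\tau$. For every $p\ge2$,
\[
\PP(\tau\le\sigma,\ \rho(y)>R^{1/2})\le\sigma R^{-p/2}\int_E\rho^pdG,
\]
and by Lemma \ref{move}
\[
\PP(\tau\le\sigma,\ |\Phi_{\tau-}(x')-x'|>\delta_{n+1})\le C_pR^{-p}.
\]
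Both probabilities are negligible, since $R$ is a positive power of $\lambda$. On the rest of $\{\tau\le\sigma\}$ we use $\Phi_\tau(x')=\varphi_y(\Phi_{\tau-}(x'))$ to get
\[
|\Phi_\tau(x')-\varphi_y(z)|\le2(1+CR^{1/2})\delta_{n+1}\le\delta_n .
\]
Also $t-\tau\ge nt_0/N$. So (\ref{claim}) applies with centre $\varphi_y(z)$, and $S_n(\varphi_y(z))\ge S_{n+1}(z)-2/w$. By (\ref{tau}), $\PP(\tau\le\sigma)\le C\lambda^{-2/w+3\epsilon}$. The second term of (\ref{split}) is therefore bounded in absolute value by
\[
C\lambda^{-2/w+3\epsilon}\,\lambda^{-S_{n+1}(z)+2/w+3n\epsilon}+O(\lambda^{-\infty}).
\]
This proves (\ref{claim}) for $n+1$.

Taking $n=N$ and $x'=z=x$ gives $P_{t_0}f_\lambda(x)=O(\lambda^{-S_N(x)+3N\epsilon})$. Given $s<S(x)$, we choose first $N$ and then $\epsilon$ so that $S_N(x)-3N\epsilon>s$, and apply Theorem \ref{criterion}.
\end{proof}

\section{Optimality of the exponent}\label{sec6}

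We add unit jumps to a diffusion of Grushin type. Take $e=d=2$ and $E=\{-1,1\}$ with counting measure, and let
\begin{equation}\label{example}
Z=0,\qquad V_1=\partial_1,\qquad V_2=a(x^1)\partial_2,\qquad Y_y=y\,\partial_1,
\end{equation}
with $a\in C_b^\infty(\R)$. Conditions \ref{c1}--\ref{c4} hold, with $V_0=0$. Apart from $V_1$, the only brackets which can be non-zero are $\pm a^{(k)}(x^1)\partial_2$, of weight $k+1$. Thus $w(z)-1$ is the order of vanishing of $a$ at $z^1$.

\begin{theorem}\label{sharp}
Let $w^{(0)}\le w^{(1)}\le\cdots$ be positive integers with $S:=\sum_n2/w^{(n)}<\infty$. There is an $a\in C_b^\infty(\R)$ for which (\ref{example}) has $w(z)=w^{(|n|)}$ when $z^1=n\in\mathbb Z$, and $w(z)=1$ otherwise. In particular H\"ormander's condition holds everywhere, and $S(0)=S$. For every $t>0$, the density $p_t$ of the solution started at $0$ has the following properties:
\begin{enumerate}
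\item[(i)] $p_t\in W^{s,1}$ for all $0\le s<S$, and for no $s>S$;
\item[(ii)] if $k>2S+1$, then $p_t$ is not $C^k$ on any neighbourhood of $0$;
\item[(iii)] if $S<1/2$, then $p_t$ is essentially unbounded on every neighbourhood of $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda_n=\exp(n^2w^{(n)})$. Choose a smooth $\phi:\R\to[0,1]$ which is positive exactly on $(-3/4,3/4)$, and set
\[
a(\xi)=\sum_{n\in\mathbb Z}\pm\lambda_{|n|}^{-1}\,\phi(\xi-n)\,(\xi-n)^{w^{(|n|)}-1}.
\]
The signs are chosen successively so that the two terms which are present on each interval $(n,n+1)$ have the same sign there. Then $a$ has no zeros off $\mathbb Z$, and it vanishes at $n$ to order exactly $w^{(|n|)}-1$. All its derivatives are bounded, because $\sup_mm^k(3/4)^m<\infty$. The $n$th point of a chain from $0$ is $(j,0)$ for an integer $|j|\le n$, and $j=n$ can be achieved for all $n$ at once. So $S(0)=S$ by Lemma \ref{formula}, and the first half of (i) follows from Theorem \ref{main}.

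We have $x_r^1=W_r^1+J_r$, where $J$ is the difference of two independent Poisson processes of rate one. Given $(W^1,J)$, the variable $x_t^2$ is centred Gaussian with variance $A=\int_0^ta(x_r^1)^2dr$. Put $\lambda=\lambda_n$. We shall show that, as $n\to\infty$,
\begin{align}
\PP\big(A\le(2+t)\lambda^{-2}\big)&\ge\lambda^{-S-o(1)},\label{low1}\\
\PP\big(A\le(2+t)\lambda^{-2},\ |x_t^1|\le\lambda^{-1}\big)&\ge\lambda^{-2S-1-o(1)}.\label{low2}
\end{align}
For the first bound we make the process climb quickly to level $n$ and wait there. For the second we also bring it back just before time $t$.

For $0\le j<n$ let
\[
b_j=\lambda^{-1/w^{(j)}},\qquad\sigma_j=n^{-2}b_j^2,\qquad I_j=\big(j\sigma_j/n,\ (j+1)\sigma_j/n\big].
\]
Since $\sigma_j$ is non-decreasing, the intervals $I_j$ are disjoint and in increasing order, and for large $n$ they lie in $(0,t/2)$. Let $H_1$ be the event that $J$ jumps up once in each $I_j$ and has no other jump in $[0,t]$. Let $H_2$ be the event that $J$ jumps up once in each $I_j$, jumps down once in each $t-I_j$, and has no other jump in $[0,t]$. Then
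\[
\PP(H_i)=\exp(-2t)\prod_{j<n}(\sigma_j/n)^i\ge\exp(-2t)\,(n^{-3n}\lambda^{-S})^i=\lambda^{-iS-o(1)}.
\]
On either event $0\le J_r\le n$ for $r\le t$. If $J_r=j<n$, then $r\le\sigma_j$ on $H_1$ and $\min(r,t-r)\le\sigma_j$ on $H_2$.

Write $W_r^1=\beta_r+(r/t)W_t^1$, where the Brownian bridge $\beta$ is independent of $W_t^1$. Let $F$ be the event that $|\beta|\le1/8$ on $[0,t]$ and that, for each $j<n$, $|\beta_r|\le b_j/2$ whenever $\min(r,t-r)\le\sigma_j$. By Doob's inequality each of the last $n$ requirements fails with probability $O(n^{-2})$. Hence $\PP(F)\ge c>0$ for large $n$. Now consider the events
\[
H_1\cap F\cap\{|W_t^1|\le1/8\},\qquad H_2\cap F\cap\{|W_t^1|\le1/(2\lambda)\}.
\]
By independence their probabilities satisfy the lower bounds in (\ref{low1}) and (\ref{low2}) respectively, and on the second $x_t^1=W_t^1$. On both, for large $n$, we have $|W^1|\le1/4$ on $[0,t]$, and $|W_r^1|\le b_j$ whenever $J_r=j<n$. So $|a(x_r^1)|\le\lambda^{-1}$ when $J_r=n$, and $|a(x_r^1)|\le b_j^{w^{(j)}-1}=(\lambda b_j)^{-1}$ when $J_r=j<n$. Therefore
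\[
A\le t\lambda^{-2}+\sum_{j<n}2\sigma_j(\lambda b_j)^{-2}\le(2+t)\lambda^{-2},
\]
which proves (\ref{low1}) and (\ref{low2}).

By (\ref{low1}), $\EE\exp(i\lambda x_t^2)=\EE\exp(-\lambda^2A/2)\ge\lambda^{-S-o(1)}$. The Fourier transform of a function in $W^{s,1}$ is $O(|\xi|^{-s})$, so this completes the proof of (i).

For (ii), choose an even $\psi\in C_c^\infty(\R)$ with arbitrarily small support such that $\psi\ge0$, $\hat\psi\ge0$ and $\psi(0)>0$. A convolution square will do. By (\ref{low2}),
\begin{align*}
\EE\big[\psi(x_t^1)\psi(x_t^2)\exp(i\lambda x_t^2)\big]&=\frac1{2\pi}\int_\R\hat\psi(\xi)\,\EE\big[\psi(x_t^1)\exp(-(\lambda+\xi)^2A/2)\big]d\xi\\
&\ge\lambda^{-2S-1-o(1)}.
\end{align*}
If $p_t$ were $C^k$ near $0$, the left side would be $O(\lambda^{-k})$.

Finally, (\ref{low2}) and the conditional Gaussian law give $\PP(|x_t^1|\le\lambda^{-1},\,|x_t^2|\le\lambda^{-1})\ge\lambda^{-2S-1-o(1)}$. If $S<1/2$ this is not $O(\lambda^{-2})$, and (iii) follows.
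\end{proof}

\begin{corollary}\label{osgood}
Let $j:[0,\infty)\to[1,\infty)$ be non-decreasing. The following are equivalent.
\begin{enumerate}
\item[(a)] $\int_0^\infty dr/j(r)=\infty$.
\item[(b)] Every equation (\ref{SDE}) which satisfies Conditions \ref{c1}--\ref{c3}, has bounded $Y$, and has $w(z)\le j(|z|)$ for all $z$, admits a $C^\infty$ density at all positive times from all starting points.
\end{enumerate}
\end{corollary}

\begin{proof}
If $|Y|\le b$, a limit chain from $x$ has $|z_n|\le|x|+nb$. So (a) and Lemma \ref{formula} give $S\equiv\infty$, and Theorem \ref{main} gives (b). If (a) fails, we apply Theorem \ref{sharp}(ii) with $w^{(n)}=\lfloor j(n)\rfloor$.
\end{proof}

Thus brackets of length $r\log r$ at distance $r$ are always sufficient, while brackets of length $r(\log r)^{1+\epsilon}$ are not. The optimality is over classes of equations with prescribed bracket lengths, and a particular equation may be more regular than $S(x)$ indicates. We have not decided what happens at $s=S(x)$. When Condition \ref{c4} fails, Theorem \ref{main} still applies, but only with brackets which do not involve the drift.

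\end{document}
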